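# Optimal summation of one-particle dynamical correlations in the one-dimensional Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zero-temperature one-body correlation function of the repulsive Lieb-Liniger gas is a sum of field form factors over intermediate Bethe states. We determine which states carry this sum when the number $N$ of particles is large, for every value of the interaction parameter. A typical state contains $\sigma\ln N$ particle-hole pairs, where $\sigma$ is an explicit function of its shift function at the Fermi points. This coefficient does not self-average: its values fill the interval $[0,2/\pi^2]$. We give an explicit list of $\exp[(2/\pi^2+o(1))\ln^2N]$ states, the same for all couplings, which reproduces the correlation function uniformly in space and time. We also prove that the constant $2/\pi^2$ cannot be lowered.

## 1. Introduction

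The Bose gas with delta function repulsion [1] is one of the few interacting systems whose eigenstates are all known [2, 3, 4]. Its correlation functions are much harder to obtain. The one-body function reduces to a Fredholm determinant in the impenetrable limit [5], but at finite coupling the corresponding formula contains auxiliary quantum fields [6].

A practical route was opened by Caux, Calabrese and Slavnov [7]. They wrote the field form factor as a single determinant and summed numerically over intermediate states with the ABACUS method [8]. For $N\le200$ they found that states with a few particle-hole pairs nearly saturate the sum rule. The search for important states has since been refined [9, 10], the states relevant at low energy have been studied [11], and Monte Carlo sampling has been developed for finite temperatures [12]. In all these works the accuracy is checked after the computation. They do not determine how the number of states needed at zero temperature grows with $N$.

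On the analytical side, the large-volume behaviour of form factors is known for a fixed number of pairs [13, 14, 15]. Kitanine, Kozlowski, Maillet, Slavnov and Terras [16] summed the excitations near the Fermi points with the shift function held fixed, and noted the connection with the $z$-measures on partitions [17]. The exponents so obtained depend on the excitations of high energy, as in the theory of Imambekov and Glazman [18]. For free fermions with a fixed phase shift $\delta$, a mean number of pairs proportional to $\sin^2\delta\,\ln N$ goes back to Anderson [19]. In the interacting gas, however, the shift function depends on the state being summed over, and the number of pairs is unbounded.

The purpose of this paper is to control the full sum, and so to turn the scheme of [7] into one which is proved to converge and has optimal size. Let $\mathcal M_N(\epsilon)$ be the least number of intermediate states which saturate the sum rule up to $\epsilon$. We prove that, for every finite repulsive coupling,
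$$
\lim_{\epsilon\to0}\liminf_{N\to\infty}\frac{\ln\mathcal M_N(\epsilon)}{\ln^2N}
=\lim_{\epsilon\to0}\limsup_{N\to\infty}\frac{\ln\mathcal M_N(\epsilon)}{\ln^2N}=\frac2{\pi^2}. \tag{1}
$$
The optimum is attained by a simple rule on the quantum numbers, which requires no search.

The strategy has two parts. For the upper bound, we write the form factor as a Slater determinant whose orbitals depend analytically on the state, and remove this dependence by interpolation. For the lower bound, we use a few particles of high energy to tune the shift function. We then sum over the excitations near the Fermi points with a random growth process which adapts to their feedback.

The paper is organized as follows. Section 2 contains the definitions, and Section 3 the representations of the form factor. Section 4 gives the distribution of particles and holes (Theorem 1). Section 5 shows that all values of $\sigma$ occur (Theorem 2). The consequences for the correlation function (Theorem 3) are presented in Section 6.

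## 2. Definitions

We consider $N$ bosons on a ring of length $L=N$, with Hamiltonian
$$
H=-\sum_j\partial_{x_j}^2+2c\sum_{j<l}\delta(x_j-x_l),\qquad 0<c<\infty .
$$
The density is one, so $c$ equals the usual interaction parameter $\gamma$. Put $\theta(u)=2\arctan(u/c)$ and $K=\theta'$. A set of rapidities $\mu$ has the counting function
$$
\xi_\mu(u)=\frac{Nu}{2\pi}+\frac1{2\pi}\sum_b\theta(u-\mu_b).
$$
The Bethe equations $\xi_\mu(\mu_b)=J_b$ have a unique real solution for any real $J_b$ [3].

The eigenstates of $N-1$ particles are labelled by the sets $\mathbf J$ of $N-1$ distinct points of $\Lambda=\mathbb Z+N/2$, and form a complete orthogonal system [4]. Their energy and momentum are $E_\mu=\sum\mu_b^2$ and $P_\mu=\sum\mu_b$. The lowest one has $\mathbf J=\{|J|<N/2\}$. The ground state of $N$ particles has rapidities $\lambda_1<\dots<\lambda_N$ and quantum numbers $I_a=a-(N+1)/2$.

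The one-particle correlation function is
$$
G_2(x,t)=\langle\Psi^\dagger(x,t)\Psi(0,0)\rangle=\sum_\mu G(\mu)\,e^{i(E_\lambda-E_\mu)t+iP_\mu x}, \tag{2}
$$
where $G(\mu)=|\langle\mu|\Psi(0)|\lambda\rangle|^2$ for normalized states. The sum rule $\sum_\mu G(\mu)=1$ makes $G$ a probability distribution. If (2) is truncated, the largest error over $x$ and $t$ is exactly the omitted weight.

Let $\Delta$ denote the Vandermonde product, and define
$$
\mathcal C(\lambda,\mu)=\frac{\Delta(\lambda)\Delta(\mu)}{\prod_{a,b}(\lambda_a-\mu_b)},\qquad
R(z)=\frac{\prod_b(\mu_b-z)}{\prod_a(\lambda_a-z)}=\sum_a\frac{r_a}{\lambda_a-z},
$$
$$
d(z)=\frac{R(z-ic)-R(z+ic)}{i},\qquad d_a=d(\lambda_a),\qquad K_{ja}=K(\lambda_j-\lambda_a).
$$
With the norms inserted, the formula of [7] reads
$$
G(\mu)=\frac{\prod_{a>a'}[(\lambda_a-\lambda_{a'})^2+c^2]}{\prod_{b>b'}[(\mu_b-\mu_{b'})^2+c^2]}\;
\frac{\mathcal C(\lambda,\mu)^2\,(\det U)^2}{\det\mathcal G_\lambda\,\det\mathcal G_\mu}. \tag{3}
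$$
Here $U_{jk}=d_j\delta_{jk}+r_j(K_{jk}-K_{Nk})$ for $j,k<N$, and $(\mathcal G_\mu)_{bb'}=2\pi\xi_\mu'(\mu_b)\delta_{bb'}-K(\mu_b-\mu_{b'})$ is the Gaudin matrix.

We describe an intermediate state by its particles and holes. Let $\mathcal P_\pm$ be the occupied sites with $\pm J\ge N/2$. Let $\mathcal H_+$ and $\mathcal H_-$ be the empty sites in $[0,N/2)$ and in $(-N/2,0)$. The distance to the Fermi points is measured by $\ell(J)=1+\big||J|-N/2\big|$, and we set
$$
n_{\rm ph}=|\mathcal P_+|+|\mathcal P_-|,\qquad \Sigma=\sum_{\text{particles and holes}}\ln\ell(J).
$$
Finally, the shift function of the state is $f=\xi_\mu-\xi_\lambda$. We put $f_a=f(\lambda_a)$ and
$$
\sigma_+=\frac{\cos^2\pi f_N}{\pi^2},\qquad\sigma_-=\frac{\cos^2\pi f_1}{\pi^2},\qquad\sigma=\sigma_++\sigma_-\le\frac2{\pi^2}. \tag{4}
$$

Constants $C$, and those implied by $O$ and by $\asymp$ (equality up to factors bounded above and below), are independent of $N$ and of the state. They may depend on $c$ and on the other fixed parameters.

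## 3. Bethe Ansatz and form factors

### 3.1. Bounds on the shift function

Let $\nu=\sum_b\delta_{\mu_b}-\sum_a\delta_{\lambda_a}$, and write $\nu(\varphi)=\int\varphi\,d\nu$. Let $\mathcal T_M$ be the set of states with $E_\mu-E_\lambda\le M$ and $|P_\mu|\le M$.

**Lemma 1.** *The states outside $\mathcal T_M$ have total weight at most $C/M$. For fixed $M$, the states of $\mathcal T_M$ have all their rapidities in a fixed interval, and $|\nu(\varphi)|\le C\|\varphi\|_{C^1}$, the norm being taken on that interval.*

*Proof.* Let $q=\xi_\lambda^{-1}(N/2)$. All counting functions satisfy $N\le2\pi\xi'\le N(1+2/c)$, so $\pi/(1+2/c)\le q\le\pi$. The operator
$$
\hat K\varphi(u)=\frac1{2\pi}\int_{-q}^qK(u-u')\varphi(u')\,du'
$$
preserves positivity, and its norm on $C[-q,q]$ is bounded away from one. It also preserves the class of odd functions which are positive for $u>0$, since $K(u-u')>K(u+u')$ for $u,u'>0$.

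Let $\tilde\varphi$ solve $\tilde\varphi=\varphi+\hat K\tilde\varphi$. The definition of the counting functions gives
$$
\nu(\varphi)=\Big[\sum_b\tilde\varphi(\mu_b)-\int_{-q}^q\tilde\varphi\,d\xi_\mu\Big]-\Big[\sum_a\tilde\varphi(\lambda_a)-\int_{-q}^q\tilde\varphi\,d\xi_\lambda\Big].
$$
We replace each integral by the sum over the lattice points in its range. With $u_J=\xi_\mu^{-1}(J)$, this yields
$$
\nu(\varphi)=\sum_{J\in\mathbf J,\ |u_J|>q}\tilde\varphi(u_J)-\sum_{J\notin\mathbf J,\ |u_J|\le q}\tilde\varphi(u_J)+O(\|\varphi\|_{C^1[-q,q]}). \tag{5}
$$
Take $\varphi=u^2-h$, with the bounded constant $h$ chosen so that $\tilde\varphi(\pm q)=0$. Then $\tilde\varphi'=2u+\hat K\tilde\varphi'$, whence $\tilde\varphi'\ge2u$ for $u>0$. Summing over the sites which appear in (5), we get
$$
0\le\sum|u_J^2-q^2|\le E_\mu-E_\lambda+C. \tag{6}
$$

By translation invariance, $\sum G(\mu)E_\mu$ is the ground state expectation of the part of $H$ which does not involve particle 1. Likewise $\sum G(\mu)P_\mu^2$ is the kinetic energy of that particle. Hence
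$$
\sum G(\mu)E_\mu\le E_\lambda,\qquad\sum G(\mu)P_\mu^2\le E_\lambda/N\le\pi^2. \tag{7}
$$
Markov's inequality now gives the first claim.

On $\mathcal T_M$, (6) bounds the rapidities. It also allows us to replace each $u_J$ in (5) by the nearer of $\pm q$. Thus
$$
\nu(\varphi)=k_+\tilde\varphi(q)+k_-\tilde\varphi(-q)+O(\|\varphi\|_{C^1})
$$
with integers $k_\pm$ independent of $\varphi$. For $\varphi=1$ we have $\nu(\varphi)=-1$ and $\tilde\varphi(q)=\tilde\varphi(-q)\ge1$. For $\varphi=u$ we have $\nu(\varphi)=P_\mu$ and $\tilde\varphi(q)=-\tilde\varphi(-q)\ge q$. Therefore $k_\pm=O(1)$. ∎

We work on $\mathcal T_M$ from now on. There $f(u)=\nu(\theta(u-\cdot))/2\pi$ is analytic and bounded for $|\mathrm{Im}\,u|\le c/2$. Double integrals of smooth functions against $\nu\otimes\nu$ are also bounded.

### 3.2. Two representations of the weight

Put $v(z)=\exp\frac12\nu\big(\ln[(z-\cdot)^2+c^2]\big)$. Comparing moduli and phases gives
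$$
R(u-ic)=-i\,v(u)e^{i\pi f(u)},\qquad d=-2v\cos\pi f .
$$
The partial fraction expansion of $R$ gives $\sum_ar_a=1$ and $d_j=-\sum_aK_{ja}r_a$. The $N\times N$ matrix
$$
B_{ja}=d_j\delta_{ja}+(K_{ja}+1)r_a
$$
therefore fixes the vector $(1,\dots,1)$. On the quotient by this vector it acts by $d_j\delta_{jk}+(K_{jk}-K_{Nk})r_k$, so that $\det B=\det U$.

Since $R(\mu_b)=0$, we have
$$
\sum_a\frac{r_a}{\mu_b-\lambda_a}=0,\qquad\sum_a\frac{r_a}{(\lambda_a-z)(\mu_b-\lambda_a)}=\frac{R(z)}{\mu_b-z}.
$$
Taking $z=\lambda_j-ic$, we obtain
$$
\sum_a\frac{B_{ja}}{\mu_b-\lambda_a}=2v(\lambda_j)\Big[\frac{\cos\pi f_j}{\lambda_j-\mu_b}-\mathrm{Re}\frac{e^{i\pi f_j}}{\lambda_j-\mu_b-ic}\Big].
$$
The $N-1$ vectors $(\mu_b-\lambda_a)^{-1}$, together with $(1,\dots,1)$, have determinant $\pm\mathcal C(\lambda,\mu)$.

We are thus led to a matrix $A$ whose columns are labelled by $\Lambda$ and by one extra symbol $\star$:
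$$
A_{aJ}=\frac1{\pi\sqrt{\xi_\mu'(\lambda_a)\xi_\mu'(u_J)}}\Big[\frac{\cos\pi f_a}{\lambda_a-u_J}-\mathrm{Re}\frac{e^{i\pi f_a}}{\lambda_a-u_J-ic}\Big],\qquad
A_{a\star}=\frac1{v(\lambda_a)\sqrt{2\pi\xi_\mu'(\lambda_a)}}.
$$
Let $\Phi_{\mathbf J}$ be its minor on the columns $\mathbf J\cup\{\star\}$, and put $g_\mu=\det\mathcal G_\mu/\prod_b2\pi\xi_\mu'(\mu_b)$. Then (3) becomes
$$
G(\mu)=\frac{\Phi_{\mathbf J}^2}{c\,g_\lambda g_\mu}\prod_a\frac{\xi_\mu'(\lambda_a)}{\xi_\lambda'(\lambda_a)}\;
\exp\Big(-\frac12\iint\ln[(u-u')^2+c^2]\,d\nu\,d\nu\Big).
$$
The matrix $K(\mu_b-\mu_{b'})/2\pi\xi_\mu'(\mu_b)$ is similar to a positive semidefinite one. Its row sums are at most $2/(2+c)$ and its trace is at most $2/c$. Hence $g_\mu\asymp1$, and likewise $g_\lambda\asymp1$. The other factors are controlled by Lemma 1, which gives our first representation,
$$
G(\mu)\asymp\Phi_{\mathbf J}^2. \tag{8}
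$$

For the second one we separate a Cauchy factor, as in [13, 14]. Write $\det B=\mathcal D\prod_ad_a$, where
$$
\mathcal D=\det[\delta_{ja}+(K_{ja}+1)w_a],\qquad w_a=r_a/d_a .
$$
Let $y_a=\xi_\mu(\lambda_a)=I_a+f_a$. Then
$$
\mathcal C(y,\mathbf J)^2=\frac{\mathcal C(\lambda,\mu)^2}{\prod_a\xi_\mu'(\lambda_a)\prod_b\xi_\mu'(\mu_b)}\exp\iint\ln\frac{\xi_\mu(u)-\xi_\mu(u')}{u-u'}\,d\nu\,d\nu .
$$
The exponential is $\asymp N$, because $\nu(1)^2=1$. Therefore
$$
G(\mu)\asymp\frac{\mathcal D^2}N\,\mathcal C(y,\mathbf J)^2\prod_a\frac{\cos^2\pi f_a}{\pi^2}. \tag{9}
$$
For given quantum numbers, $y_a\in\Lambda$ can occur only at isolated values of $c$, since $y_a$ is analytic in $c$ and tends to $I_a\notin\Lambda$ as $c\to\infty$. At such values the formulas are understood by continuity.

## 4. Distribution of particles and holes

**Theorem 1.** *Let $\psi$ be Lipschitz on $[0,\infty)$ and constant on $[2,\infty)$. Let $\mathcal Y_\pm$ be either $\mathcal P_\pm$ or $\mathcal H_\pm$. Outside a set of states whose total weight tends to zero,*
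$$
\Big|\sum_{J\in\mathcal Y_\pm}\psi\Big(\frac{\ln\ell(J)}{\ln N}\Big)-\sigma_\pm\ln N\int_0^1\psi\Big|\le(\ln N)^{6/7}. \tag{10}
$$

Taking $\psi=1$ and $\psi(s)=\min(s,2)$, and using Lemma 1 to bound $\ell$, we get in the same sense
$$
n_{\rm ph}=\sigma\ln N+O\big((\ln N)^{6/7}\big),\qquad\Sigma=\sigma\ln^2N+O\big((\ln N)^{13/7}\big). \tag{11}
$$
By Lemma 1 it suffices to prove the theorem on $\mathcal T_M$ for each fixed $M$.

### 4.1. Form factors with a frozen shift function

On $\mathcal T_M$ only sites with $|J|\le C_0N$ are occupied, for some constant $C_0$. The function
$$
\frac{N}{\sqrt{\xi_\mu'(u)\xi_\mu'(u')}\,(u-u')}-\frac N{\xi_\mu(u)-\xi_\mu(u')}
$$
is regular at $u=u'$. We can therefore write $f_a=\phi(I_a/N)$ and
$$
A_{aJ}=A^0_{aJ}+\frac1Nk\Big(\frac{I_a}N,\frac JN\Big),\qquad A^0_{aJ}=\frac{\cos\pi f_a}{\pi(I_a+f_a-J)},\qquad A_{a\star}=\frac{k_\star(I_a/N)}{\sqrt N}.
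$$
The functions $\phi,k,k_\star$ are analytic and uniformly bounded in fixed complex neighbourhoods of their real domains. Their Chebyshev coefficients $\tau_1,\tau_2,\dots$, listed by increasing total degree, satisfy $|\tau_i|\le C_1e^{-2\eta\sqrt i}$ for some $C_1,\eta>0$.

We now treat $\tau$ as a free parameter in the complex polydisc $|\tau_i|\le2C_1e^{-\eta\sqrt i}$. We set $k=0$ for $|J|>C_0N$, and $A^0_{a\star}=0$. Each Chebyshev term of $k$ or $k_\star$ contributes a matrix of rank one, so the trace norm obeys $\|A-A^0\|_1\le C$.

Let $S_a=I_a-\frac12\in\Lambda$. Let $\Pi$ be the restriction to the set $S$ of these sites, and $\beta$ the diagonal matrix with entries $f_a+\frac12$. Let $D_{JJ'}=1/(J-J')$ for $J\ne J'$, and $D_{JJ}=0$. Fourier transformation gives $\|D\|=\pi$ and
$$
(e^{sD})_{JJ'}=\frac{\sin\pi s}{\pi(J-J'+s)},\qquad\text{so that}\qquad A^0=\sum_{r\ge0}\frac{\beta^r\,\Pi D^r}{r!}. \tag{12}
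$$
In particular $\|A^0\|\le C$, and for real $\tau$ the rows of $A^0$ are unit vectors.

**Complex parameters.** Put $D_0=\Pi D\Pi^T$. The commutator $[\beta,D_0]$ is $1/N$ times a smooth kernel, up to a diagonal matrix of size $O(1/N)$. Its trace norm is therefore bounded.

The part of $D$ which connects $S$ to its complement consists of two blocks with entries $\pm1/(i+j-1)$, where $1\le i\le N$ and $j\ge1$. Writing these as $\int_0^\infty e^{-s(i-1/2)}e^{-s(j-1/2)}ds$ shows that their trace norm is $O(\ln N)$.

Comparing the series (12) term by term with that of $e^{\beta D_0}\Pi$, we obtain
$$
A=e^{\beta D_0}(\Pi+Z),\qquad\|Z\|_1\le C\ln N .
$$
Since $\beta D_0$ is traceless, $\det e^{\beta D_0}=1$. The Cauchy-Binet formula then gives, throughout the polydisc,
$$
\sum_{\mathbf J}|\Phi_{\mathbf J}(\tau)|^2\le\det AA^\dagger\le e^{2\|Z\|_1}\le N^C. \tag{13}
$$

**Real parameters.** Let $X(\mathbf J)$ be the sum in (10), and let $|t|\le1$. On the sites available to $\mathcal Y_\pm$, define $g(J)=t\psi(\ln\ell/\ln N)$ for particles and $g(J)=-t\psi(\ln\ell/\ln N)$ for holes. Set $g=0$ elsewhere. Then
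$$
\sum_{J\in\mathbf J}g(J)-\sum_{J\in S}g(J)=tX+O(1).
$$
Apply Cauchy-Binet to $\tilde A_{aJ}=A_{aJ}e^{[g(J)-g(S_a)]/2}$, and use $\det\tilde A\tilde A^T\le\exp(\mathrm{tr}\,\tilde A\tilde A^T-N)$. Replacing $A$ by $A^0$ changes the trace by $O(1)$. Hence
$$
\sum_{\mathbf J}\Phi_{\mathbf J}^2e^{tX}\le C\exp\sum_{a,J}(A^0_{aJ})^2\big(e^{g(J)-g(S_a)}-1\big). \tag{14}
$$

Put $s_a=\pi^{-2}\cos^2\pi f_a$. For $n=J-S_a\ne0$ we have $(A^0_{aJ})^2=s_a/n^2+O(|n|^{-3})$. The function $g$ has supremum and total variation $O(|t|)$, so
$$
\sum_a|g(S_a+n)-g(S_a)|\le C|t|\min(|n|,N).
$$
The terms $O(|n|^{-3})$ thus contribute $O(1)$ to the exponent in (14). The terms nonlinear in $g$ contribute $O(t^2\ln N)$.

There remains $\sum s_a[g(J)-g(S_a)]/n^2$. The part with $J\in S$ is $O(1)$, as one sees by symmetrizing and using $|s_a-s_{a'}|\le C|a-a'|/N$. In the part with $J\notin S$, we replace $s_a$ by its value at the Fermi point next to $J$, at a cost $O(1)$. Summing over the site which does not appear in $\psi$ leaves
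$$
t\sigma_\pm\sum_{\ell\le N}\frac{\psi(\ln\ell/\ln N)}\ell+O(1)=t\sigma_\pm\ln N\int_0^1\psi+O(1).
$$
Choosing $t$ to be a small multiple of $\pm(\ln N)^{-1/7}$, we conclude that
$$
\sum_{\mathbf J:\ |X-\sigma_\pm(\tau)\ln N\int_0^1\psi|>\frac12(\ln N)^{6/7}}\Phi_{\mathbf J}(\tau)^2\le C\exp\big[-(\ln N)^{5/7}/C\big]. \tag{15}
$$

### 4.2. Self-consistent shift function

In (8) the parameter $\tau=\tau(\mu)$ varies with the state. We handle this by interpolating at Fekete points.

Expand $\Phi(\tau)=\sum_{\mathbf m}\Phi^{\mathbf m}\tau^{\mathbf m}$, with coefficients in $\ell^2$, and put $|\mathbf m|=\sum_im_i\sqrt i$. By (13) and Cauchy's estimates,
$$
\|\Phi^{\mathbf m}\|\sup_\mu|\tau(\mu)^{\mathbf m}|\le N^C\prod_i\big(\tfrac12e^{-\eta\sqrt i}\big)^{m_i}.
$$
Discard the terms with $|\mathbf m|>b=C_2\ln N$. If $C_2$ is large enough, their sum is bounded in component $\mathbf J$, uniformly in $\tau(\mu)$, by a number $e_{\mathbf J}$ with $\sum e_{\mathbf J}^2\le N^{-2}$. The number $n_0$ of retained monomials satisfies, with $s=b^{-1/3}$,
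$$
n_0\le e^{sb}\prod_i(1-e^{-s\sqrt i})^{-1}\le e^{sb+C/s^2}\le\exp\big[C(\ln N)^{2/3}\big].
$$

Divide the finite set $\mathcal T_M$ into $O(\ln N)$ classes, in each of which $\sigma_\pm$ varies by at most $1/\ln N$. In a given class, take a basis of the span of the retained monomials, viewed as functions on the class. Choose points $\tau^1,\tau^2,\dots$ of the class which maximize the modulus of its evaluation determinant. There are at most $n_0$ such points. By Cramer's rule, the corresponding interpolation functions are bounded by one on the class. Thus every state of the class satisfies
$$
|\Phi_{\mathbf J}(\tau(\mu))|\le\sum_i|\Phi_{\mathbf J}(\tau^i)|+(n_0+1)e_{\mathbf J}.
$$

If the state violates (10), its $\mathbf J$ belongs to the sum (15) for every $\tau^i$. By (8), the violating states of $\mathcal T_M$ have total weight at most
$$
Cn_0^2\ln N\,\Big(\exp\big[-(\ln N)^{5/7}/C\big]+N^{-2}\Big).
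$$
This tends to zero because $5/7>2/3$, and Theorem 1 is proved. ∎

## 5. States with particles of high energy

**Theorem 2.** *Let $0<\sigma_1<\sigma_2\le2/\pi^2$. The states which satisfy*
$$
\sigma_1<\frac{n_{\rm ph}}{\ln N}<\sigma_2\qquad\text{and}\qquad G(\mu)\le e^{-\sigma_1\ln^2N}
$$
*have a total weight which stays bounded away from zero as $N\to\infty$.*

It is enough to prove this along a further subsequence of any given subsequence. We may therefore assume that $\xi_\lambda/N$ converges locally uniformly to a function $\xi_\infty$. We now write $q_N$ for $\xi_\lambda^{-1}(N/2)$ and $q$ for its limit.

### 5.1. A family of states

Fix an integer $m\ge1$, a rapidity $p>q$ and a small $\delta>0$. Put $J_*=N/2-1-m$. The family $\mathcal F$ is built as follows.

- Start from the sea $\{|J|\le J_*\}$, which has $N-1-2m$ sites.
- Choose partitions $\kappa^\pm$ with $\delta N/2\le|\kappa^\pm|\le\delta N$. Raise the $i$-th highest site of the sea by $\kappa_i^+$, and lower the $i$-th lowest by $\kappa_i^-$.
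- Add $2m$ outer particles, one in each of the intervals $\pm J/N\in\xi_\infty(p)+[2i\delta,(2i+1)\delta]$, $i=1,\dots,m$.

We write $x_\square$ for the content of a box (column minus row) and $h_\square$ for its hook length. Adding a box to $\kappa^+$ moves a particle from $J_*+x_\square$ to $J_*+x_\square+1$. We also put
$$
\alpha_+=y_N-J_*=m+\tfrac12+f_N,\qquad\alpha_-=-J_*-y_1=m+\tfrac12-f_1,
$$
so that $\sigma_\pm=\pi^{-2}\sin^2\pi\alpha_\pm$.

The ordered quantum numbers of these states lie within $\ell^1$ distance $CN$ of those of the lowest state. Along a linear interpolation between the two we have $\mathcal G\,d\mu=2\pi\,dJ$, and diagonal dominance gives $\|\mathcal G^{-1}\|_{\ell^1\to\ell^1}\le1/N$. The rapidities therefore move by $O(1)$ in $\ell^1$. The lowest state has zero momentum, and energy at most $E_\lambda$ by (7). Hence $\mathcal F\subset\mathcal T_M$, with $M$ independent of $\delta$.

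Let $\lambda(s)=\xi_\lambda^{-1}(Ns)$. We apply the midpoint rule to the unperturbed sea and to the $\lambda_a$, and then add the boxes one at a time. For smooth $\varphi$ this gives
$$
\begin{aligned}
\nu(\varphi)={}&\sum_{\rm outer}\varphi(\lambda(J/N))+\int_{-q_N}^{q_N}\varphi f'\,du-\sum_\pm\alpha_\pm\varphi(\pm q_N)\\
&+\frac1N\sum_\pm\sum_{\square\in\kappa^\pm}\pm(\varphi\circ\lambda)'\Big(\pm\frac12\pm\frac{x_\square}N\Big)+O(1/N).
\end{aligned} \tag{16}
$$
Take $\varphi=\theta(u-\cdot)/2\pi$ and integrate by parts. The boundary values of $f$ cancel, and we are left with a linear equation for $f$ governed by $1-\hat K$. Solving it yields
$$
\alpha_\pm=\alpha_\pm^0+\frac1N\sum_{e=\pm}\sum_{\square\in\kappa^e}F_{\pm,e}(x_\square/N)+O(1/N). \tag{17}
$$
Here $\alpha^0_\pm$ depends only on the outer particles. The functions $F_{\pm,e}$ are real on the real axis, and analytic and uniformly bounded near zero.

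The same equation shows that $f\to f_p$ and $\nu\to\nu_p$ when $N\to\infty$ and $\delta\to0$. To describe the limits, let $T(u,p)$ solve $(1-\hat K)T=[\theta(u-p)+\theta(u+p)]/2\pi$. Then
$$
f_p=mT(\cdot,p)-(m+\tfrac12)T(\cdot,q),\qquad\alpha(p)=m+\tfrac12+f_p(q),
$$
$$
\nu_p=m(\delta_p+\delta_{-p})+f_p'\,du\big|_{[-q,q]}-\alpha(p)(\delta_q+\delta_{-q}).
$$

The function $T(\cdot,q)$ is odd and positive for $u>0$. It is also smaller than one, because
$$
(1-\hat K)\big(1-T(\cdot,q)\big)=1-\theta(u+q)/\pi>0 .
$$
Moreover $T(q,p)\to0$ as $p\to\infty$. We choose $m$ with $mT(q,q)>1$. As $p$ runs over $(q,\infty)$, $\alpha(p)$ then covers an interval of length greater than one. Consequently there is a nonempty open set of $p>q$ on which
$$
\sigma_1<\frac2{\pi^2}\sin^2\pi\alpha(p)<\sigma_2. \tag{18}
$$

### 5.2. The determinant $\mathcal D$

We show that $p$ can be chosen in this set so that $|\mathcal D|\asymp1$ on $\mathcal F$.

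Consider any sequence of states of $\mathcal F$ with $N\to\infty$ and $\delta\to0$. The functions $v$, $d$ and $R=\exp\nu(\ln(\cdot-z))$ converge to the functions $v_p$, $d_p$ and $R_p$ built from $\nu_p$. For $R$ the convergence is locally uniform off $[-q,q]$.

Put $\zeta=\xi_\lambda-N/2$, and define $\Omega$ by
$$
R=\Omega\,\frac{\sin\pi(\zeta+f)}{\cos\pi\zeta}=\Omega\,(\cos\pi f\,\tan\pi\zeta+\sin\pi f). \tag{19}
$$
In a thin fixed strip, both counting functions satisfy $|\mathrm{Im}\,\xi(z)|\ge N|\mathrm{Im}\,z|/4\pi$. Any compact subinterval of $(-q,q)$ is eventually free of holes. Hence $\Omega$ is analytic and has no zeros in a fixed neighbourhood of such a subinterval.

In this neighbourhood $R'/R=O(|\mathrm{Im}\,z|^{-2})$, by Lemma 1. The logarithmic derivative of the trigonometric quotient in (19) is $O(|\mathrm{Im}\,z|^{-1})$, since its terms of order $N$ cancel up to exponentially damped corrections. Apply the maximum principle to $(z-z_1)^2(z-z_2)^2\,\Omega'/\Omega$ on a rectangle whose vertical sides pass through real points $z_1,z_2$. This shows that $\Omega'/\Omega$ is locally bounded. By Vitali's theorem, $\Omega$ converges across the real axis to
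$$
\Omega_p(u)=-ie^{i\pi f_p(u)}R_p(u+i0).
$$

Taking residues in (19) gives $w_a=-\Omega(\lambda_a)/[2\pi v(\lambda_a)\xi_\lambda'(\lambda_a)]$. For analytic $\varphi$, the part of $\sum_aw_a\varphi(\lambda_a)$ away from $\pm q$ is therefore a Riemann sum.

Near $\pm q$ we use contour integrals instead. Since $\alpha(p)\notin\mathbb Z$, the function $d_p$ has no zero in closed discs of some radius $\rho<c/4$ around $\pm q$. We adjust the circles by $O(1/N)$ so that they cross the sea where $\zeta$ is an integer. By (19), $R$ then stays bounded on them. Dominated convergence shows that $\sum_aw_a\varphi(\lambda_a)$ tends to
$$
w_p(\varphi)=-\frac1{2\pi}\int_{-q+\rho}^{q-\rho}\frac{\Omega_p\varphi}{v_p}\,du-\frac1{2\pi i}\sum_\pm\oint_{|z\mp q|=\rho}\frac{R_p\varphi}{d_p}\,dz. \tag{20}
$$
The measures which represent these functionals have bounded total variation. By Hadamard's inequality the Fredholm series converges uniformly, and
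$$
\mathcal D\to\mathcal D_p=\sum_{n\ge0}\frac1{n!}\,w_p^{\otimes n}\Big(\det_n[K(z_i-z_j)+1]\Big).
$$

These formulas make sense for complex $p$ with $|\mathrm{Im}\,p|<c/4$ and $\alpha(p)\notin\mathbb Z$. Indeed, $p$ enters $R_p$ only through $f_p$ and the polynomial $(z^2-p^2)^m$. The jump of $R_p$ across the cut is $2i\Omega_p\cos\pi f_p$, so (20) does not depend on $\rho$. Thus $\mathcal D_p$ is analytic on a strip from which a discrete set has been removed. This domain is connected.

We now evaluate $\mathcal D_p$ at $p=q$. There $f_q=-T(\cdot,q)/2$, so $|f_q|<1/2$ and $\Omega_q=|R_q|>0$. The singularities of $R_q$ at $\pm q$ have the exponent $\alpha(q)-m\in(0,1/2)$, and are integrable. Since $R_q\sim-1/z$ at infinity,
$$
R_q(z)=\int_{-q}^q\frac{r(u)\,du}{u-z},\qquad r=\frac{\Omega_q\cos\pi f_q}\pi>0,\qquad\int r=1 .
$$
Letting $\rho\to0$ gives $w_q=(r/d_q)\,du$, with $d_q(u)=-\int K(u-u')r(u')\,du'<0$. If $\mathcal D_q$ vanished, there would be a nonzero continuous $\varphi$ with
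$$
\int K(u-u')\,r(u')\,[\varphi(u')-\varphi(u)]\,du'+\int r\varphi=0 .
$$
Integrating against $r$ gives $\int r\varphi=0$. Integrating against $r\bar\varphi$ then shows that $\varphi$ is constant, and hence zero. So $\mathcal D_q\ne0$.

The zeros of $\mathcal D_p$ are therefore isolated, and we fix $p$ satisfying (18) with $\mathcal D_p\ne0$. We then fix $\delta$ small. For large $N$, all states of $\mathcal F$ have $|\mathcal D|\asymp1$, their $\alpha_\pm$ stay away from the integers, and their $\sigma$ lies in a compact subinterval of $(\sigma_1,\sigma_2)$. From here on, constants may depend on $\delta$.

### 5.3. The Cauchy factor

We next estimate the remaining factors in (9), keeping the $y_a$ at their actual values.

The outer particles are at distances $\asymp N$ from each other and from the sea. The measure $\nu$ with the outer particles removed has mass $-(2m+1)$. By Lemma 1, the factors which involve the outer particles contribute
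$$
N^{2m(2m-1)}N^{-4m(2m+1)}=N^{-4m^2-6m}, \tag{21}
$$
up to bounded factors.

Let $Q(\kappa^+,\kappa^-)$ be the rest of $\mathcal C^2\prod_a\pi^{-2}\cos^2\pi f_a$, and put $\alpha_a^\pm=m+\frac12\pm f_a$. For empty partitions, the reflection formula for $\Gamma$ gives
$$
Q(\emptyset,\emptyset)^{1/2}=\frac{\Delta(y)\prod_{j=1}^{N-1-2m}\Gamma(j)}{\prod_a|\Gamma(N+1-a-\alpha_a^+)\,\Gamma(a-\alpha_a^-)|}.
$$
With $\varpi=\Gamma'/\Gamma$, we use the expansions
$$
\ln|\Gamma(j-\alpha)|=\ln\Gamma(j)-\alpha\varpi(j)+\frac{\alpha^2}{2j}+O(j^{-2}),
$$
$$
\ln\Delta(y)=\sum_{j=1}^N\ln\Gamma(j)+\sum_af_a[\varpi(a)-\varpi(N+1-a)]+O(1).
$$
The first is uniform because $\alpha_a^\pm$ stays away from the integers near the corresponding edge. The second follows from $|f_a-f_{a'}|\le C|a-a'|/N$.

The terms $f_a\varpi$ cancel between numerator and denominator. The quadratic terms give $-\frac12(\alpha_+^2+\alpha_-^2)\ln N+O(1)$. What is left is
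$$
(2m+1)\sum_{j=1}^N\varpi(j)-\sum_{j=N-2m}^N\ln\Gamma(j)=\tfrac12(2m+1)^2\ln N+O(1).
$$
Thus
$$
Q(\emptyset,\emptyset)\asymp N^{(2m+1)^2-\alpha_+^2-\alpha_-^2}. \tag{22}
$$

We now add the boxes. Let $n_s=N-1-2m$, and split the sea into two halves, the right one having $n_+$ sites. By the hook-content formula [20], $\kappa^+$ multiplies the Vandermonde product of the right half by $\prod(n_++x_\square)/h_\square$. Each of its boxes multiplies the product between the two halves by $(n_s+x_\square)/(n_++x_\square)$, up to a factor $1+O(1/N)$.

A box of content $x$ also multiplies $\prod_a(J-y_a)^{-1}$, where $J=J_*+x$, by
$$
\prod_a\frac{J-y_a}{J+1-y_a}=\frac{x-\alpha_+}{n_s+x+\alpha_-}\prod_{a<N}\Big(1+\frac{f_{a+1}-f_a}{n-\alpha^+_{a+1}}\Big),\qquad n=x+N-a .
$$
For $n\neq0$, the logarithm of a factor in the last product is $(f_{a+1}-f_a)/n+O(N^{-1}n^{-2})$. For $n=0$ it is $O(1/N)$. When $x<0$, the terms $n$ and $-n$ with $|n|<|x|$ cancel up to $O(N^{-2})$ each. In all cases, the logarithm of the product is $O\big(N^{-1}\ln[2N/(1+|x|)]\big)$.

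The partition $\kappa^-$ is treated in the same way. Together with (9), (21) and (22), this gives on $\mathcal F$
$$
G(\mu)=N^{-2m}e^{O(1+\mathcal E)}\prod_\pm\Big[N^{-\alpha_\pm^2}\prod_{\square\in\kappa^\pm}\frac{(x_\square-\alpha_\pm)^2}{h_\square^2}\Big],\qquad
\mathcal E=\frac1N\sum_\square\ln\frac{2N}{1+|x_\square|}. \tag{23}
$$

### 5.4. Summation near the Fermi points

For constant $\alpha_\pm$, the products in (23) are unnormalized $z$-measures [16, 17]. Here $\alpha_\pm$ depends on the partitions through (17). This dependence cannot be neglected, because the factors $N^{-\alpha_\pm^2}$ amplify it.

Let $\dim\kappa=|\kappa|!/\prod h_\square$ be the number of orders in which the boxes of $\kappa$ can be added. For $|\kappa|=j$, Kerov's transition measure [21] on the addable boxes is $\mathfrak m_\kappa(\square)=\dim(\kappa+\square)/[(j+1)\dim\kappa]$. It satisfies
$$
\sum_{\square\ \rm addable}\frac{\mathfrak m_\kappa(\square)}{z-x_\square}=\frac1z\prod_{\square\in\kappa}\frac{(z-x_\square)^2}{(z-x_\square)^2-1}. \tag{24}
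$$
It has mass one, mean content zero and variance $j$. Therefore
$$
W_\alpha(\kappa,\square)=\frac{(x_\square-\alpha)^2}{\alpha^2+j}\,\mathfrak m_\kappa(\square)
$$
is a transition probability. For fixed $\alpha$ it defines the growth process of the $z$-measure [17, 21]. We shall let $\alpha$ depend on the past.

**Lemma 2.** *Let $\kappa_j$ grow with probabilities $W_\alpha$, where $\alpha$ is real and bounded and may depend on the past. Let $F$ be analytic and bounded by one within distance $\eta\le1$ of $[-1,1]$, and put $Y_j=j^{-1}\sum_{\square\in\kappa_j}F(x_\square/j)$. For $j\ge C\eta^{-2}$,*
$$
|Y_{j+1}-Y_j|\le\frac C{\eta j},\qquad\big|\mathbb E[Y_{j+1}-Y_j\mid\text{past}]\big|\le\frac C{\eta^4j^2}.
$$

*Proof.* Put $F_1(s)=F(s)+sF'(s)$, and let $x$ be the content of the new box. Taylor's formula gives
$$
Y_{j+1}-Y_j=\frac1jF(x/j)-\frac1{j^2}\sum_{\square\in\kappa_j}F_1(x_\square/j)+O(\eta^{-2}j^{-2}).
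$$
This proves the first bound. On the contour at distance $\eta j/2$ from $[-j,j]$, the right side of (24) equals
$$
\frac1z\Big[1+\sum_{\square\in\kappa_j}(z-x_\square)^{-2}+O(\eta^{-4}j^{-2})\Big].
$$
Integrating it against $(z-\alpha)^2F(z/j)/[2\pi i(\alpha^2+j)]$ gives
$$
\mathbb E[F(x/j)\mid\text{past}]=\frac1j\sum_{\square\in\kappa_j}F_1(x_\square/j)+O(\eta^{-4}j^{-1}).
$$
The leading terms of the increment therefore cancel in the mean. ∎

Fix the outer particles and the sizes $s_\pm=|\kappa^\pm|$. There are $\asymp N^{2m+2}$ such choices. By a path we mean a pair of partitions of these sizes, together with an order of addition for each. Let $W$ be the product of the $W_{\alpha_\pm}$ along a path, where $\alpha_\pm$ are the values in the final state.

Summing such a product over the orders of one partition of size $s$ gives
$$
\frac{s!\,\Gamma(\alpha^2)}{\Gamma(\alpha^2+s)}\prod_\square\frac{(x_\square-\alpha)^2}{h_\square^2},
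$$
and the prefactor is $\asymp N^{1-\alpha^2}$. By (23),
$$
\sum_{\kappa^\pm}G(\mu)\ge C^{-1}N^{-2m-2}\sum_{\rm paths}We^{-C\mathcal E}. \tag{25}
$$

We now grow both partitions together, stopping each at its prescribed size. After $j$ steps, we predict the final values (17) by
$$
\hat\alpha_{\pm,j}=\alpha_\pm^0+\sum_{e=\pm}\frac{s_e}N\,Y^{\pm,e}_{\min(j,s_e)}.
$$
Here $Y^{\pm,e}$ is the average of Lemma 2 for the partition $\kappa^e$ and the function $s\mapsto F_{\pm,e}(s_es/N)$, and $Y_0=0$. The next boxes are drawn independently with probabilities $W_{\hat\alpha_{\pm,j}}$. All the predictions are close to $\alpha(p)$, and so stay away from the integers.

Let $\hat W$ be the resulting probability of a path, and $\mathbb E$ the corresponding mean. Jensen's inequality gives
$$
\sum_{\rm paths}We^{-C\mathcal E}\ge\exp\mathbb E\big[\ln(W/\hat W)-C\mathcal E\big]. \tag{26}
$$

To bound the exponent, let $\mathrm{rk}\,\kappa$ be the number of boxes of content zero. Every content occurs at most $\mathrm{rk}\,\kappa$ times. At step $j$, a box of content zero is added with probability at most $C/(1+j)$. Thus
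$$
\mathbb E\,\mathrm{rk}\,\kappa_j\le C\ln(2j),\qquad\mathbb E\sum_{\square\in\kappa_j}\frac1{1+|x_\square|}\le C\ln^2(2j). \tag{27}
$$

Lemma 2 with $\eta=1$, together with the orthogonality of martingale increments, bounds the prediction error. Conditionally on the first $j+1$ steps, the mean of $|\alpha_\pm-\hat\alpha_{\pm,j}|$ is at most $C(1+j)^{-1/2}$. Moreover
$$
|\partial_\alpha\ln W_\alpha|\le\frac C{1+|x_\square|}+\frac C{1+j}.
$$
Summing over dyadic blocks of $j$ and using (27), we obtain
$$
\mathbb E|\ln(W/\hat W)|\le C\sum_{i\ge1}2^{-i/2}i^2\le C .
$$

For $\mathcal E$, apply Lemma 2 to $F(s)=\eta^2/(4\eta^2+s^2)$, with $1/s_\pm\le\eta\le1$. Let $j_0=\min(s_\pm,\lceil C\eta^{-5}\rceil)$. The first bound in (27) gives $\mathbb EY_{j_0}\le C\eta\ln(2/\eta)$, and the later drift adds at most $C\eta$. Hence the mean fraction of boxes with $|x_\square|\le\eta s_\pm$ is at most $C\eta\ln(2/\eta)$. Summing over $\eta=2^{-i}$ gives $\mathbb E\,\mathcal E\le C$.

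The right side of (26) is therefore bounded below. Summing (25) over all choices, we conclude that
$$
\liminf_{N\to\infty}\sum_{\mu\in\mathcal F}G(\mu)>0. \tag{28}
$$

It remains to bound the individual weights. Let $(a_i|b_i)$ be the Frobenius coordinates of $\kappa$. Giambelli's formula [20] gives
$$
\frac1{\prod h_\square}=\frac{\det[1/(a_i+b_j+1)]}{\prod_ia_i!\,b_i!}.
$$
The entries of this determinant are scalar products of the functions $e^{-(a_i+1/2)s}$ and $e^{-(b_j+1/2)s}$ on $s>0$. Its square is thus at most $\prod_i[(2a_i+1)(2b_i+1)]^{-1}$. Consequently
$$
\prod_\square\frac{(x_\square-\alpha)^2}{h_\square^2}\le C^{\,\mathrm{rk}\,\kappa}\prod_i(1+a_i)^{-1-2\alpha}(1+b_i)^{-1+2\alpha}.
$$

Up to bounded shifts and a bounded number of exceptions, the $a_i$ and $b_i$ of $\kappa^\pm$ are the distances $\ell$ in $\mathcal P_\pm$ and $\mathcal H_\pm$. We apply Theorem 1. Outside a set of vanishing weight, $\mathrm{rk}\,\kappa^\pm=O(\ln N)$, and both $\sum\ln(1+a_i)$ and $\sum\ln(1+b_i)$ equal $\frac12\sigma_\pm\ln^2N+o(\ln^2N)$. Since $\mathcal E=O(\ln N)$, (23) gives
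$$
\ln G(\mu)\le-\sigma\ln^2N+o(\ln^2N).
$$
On $\mathcal F$, $\sigma$ lies in a compact subinterval of $(\sigma_1,\sigma_2)$. Together with (11) and (28), this proves Theorem 2. ∎

## 6. Dynamical one-particle correlation function

We can now specify which intermediate states to keep. Let $\mathcal L_N$ consist of the states with all $|J_b|\le N^2$ and
$$
\sum_{\text{particles and holes}}\ln\ell(J)\le\frac2{\pi^2}\ln^2N+(\ln N)^{15/8}. \tag{29}
$$
This list does not depend on the coupling.

**Theorem 3.** *Let $0<c<\infty$.*

*(i) The list $\mathcal L_N$ contains $\exp[(2/\pi^2+o(1))\ln^2N]$ states. Restricting the sum (2) to it produces an error which tends to zero as $N\to\infty$, uniformly in $x$ and $t$.*

*(ii) For every $\sigma_0<2/\pi^2$ there is an $\epsilon>0$ such that, for large $N$, every list of at most $\exp(\sigma_0\ln^2N)$ states omits a weight of at least $\epsilon$.*

*In particular, (1) holds.*

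*Proof.* Since $\sigma\le2/\pi^2$ and $15/8>13/7$, Lemma 1 and (11) show that the weight omitted by $\mathcal L_N$ tends to zero. A state is determined by the set of its particles and holes. If $\Sigma_N$ denotes the right side of (29), then
$$
|\mathcal L_N|\le e^{\Sigma_N}\sum_{\mathcal L_N}e^{-\Sigma}\le e^{\Sigma_N}\prod_{|J|\le N^2}\Big(1+\frac1{\ell(J)}\Big)\le N^Ce^{\Sigma_N}.
$$

For (ii), choose $\sigma_1$ with $\max(\sigma_0,0)<\sigma_1<2/\pi^2$. By Theorem 2, the states with $G\le e^{-\sigma_1\ln^2N}$ have total weight at least $2\epsilon$, for some $\epsilon>0$. A list of the stated size collects at most $e^{-(\sigma_1-\sigma_0)\ln^2N}$ of this weight. This proves (ii), and with it the lower bound on $|\mathcal L_N|$. ∎

Since the weights are positive, the same list reproduces the spectral measure $G_2(k,\omega)$ in total variation. It therefore also gives the normalized momentum distribution in $\ell^1$, and the one-body density matrix uniformly in $x$.

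Theorems 1 and 2 describe the large-$N$ form of the distribution of weight over particle-hole sectors, which was tabulated in [7]. Keeping at most $\sigma_0\ln N$ pairs saturates the sum rule asymptotically if $\sigma_0>2/\pi^2$, and fails to do so if $\sigma_0<2/\pi^2$. In particular, no fixed number of pairs suffices. The success of a few pairs in [7] is consistent with this, since $(2/\pi^2)\ln N$ is about one at $N=200$.

In the impenetrable limit $f$ vanishes, and (4) gives $\sigma=2/\pi^2$ for every state. At finite coupling $\sigma$ is not determined by the Luttinger parameter. Excitations of finite energy change the shift function by an amount of order one, and they occur with finite probability. They can bring both Fermi points arbitrarily close to the largest value allowed by (4). This is why the constant in (1) is the same at all couplings.

## 7. Conclusion

We have determined the distribution of particles and holes in the form factor expansion of the one-body function of the Lieb-Liniger gas, for arbitrary repulsion. This gives an explicit truncation which converges uniformly in space and time, and whose size is optimal to leading order in the exponent.

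The results are asymptotic. The constants are not uniform in the coupling, and the $\epsilon$ of Theorem 3 may be very small at weak interaction. We have not optimized the subleading term in (29), which matters at the sizes used in practice. The lower bound applies to truncations of the sum, and does not constrain sampling methods or analytical resummations.

Two questions remain open here. The first is the limiting distribution of $\sigma$, which should govern the cost at a fixed level of saturation. The second is the extension to the density operator and to the XXZ chain, whose form factors have a similar Cauchy structure.
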